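# A short proof of the Kato–Miyachi–Tomita theorem on bilinear pseudo-differential operators in Wiener amalgam spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato, Miyachi and Tomita characterized the weights $V$ and the exponents in $(0,\infty]$ for which every bilinear pseudo-differential operator of class $BS^{\widetilde V}_{0,0}$ maps $W^{p_1,q_1}\times W^{p_2,q_2}$ to $W^{p,q}$. We prove their theorem, for the full range of exponents, directly from the definitions. We sample the inputs on a lattice centred at the point where the output is observed. One Fourier transform estimate then gives a pointwise inequality, and boundedness follows from the inequalities of Hölder and Young.

## 1. Introduction

### 1.1. The theorem

Let $Q=[-\frac12,\frac12)^n$ and $\langle w\rangle=1+|w|$. We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and $\check f$ for the inverse transform. Bold letters denote pairs, as in $\boldsymbol\xi=(\xi_1,\xi_2)$. For a bounded symbol $\sigma$ and $f_1,f_2\in\mathcal S(\mathbb R^n)$, set
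$$
T_\sigma(f_1,f_2)(x)=\frac1{(2\pi)^{2n}}\int_{\mathbb R^{2n}}e^{ix\cdot(\xi_1+\xi_2)}\sigma(x,\boldsymbol\xi)\,\widehat{f_1}(\xi_1)\widehat{f_2}(\xi_2)\,d\boldsymbol\xi .
$$
As in [1], boundedness of $T_\sigma$ means that the norm inequality holds for Schwartz inputs.

A *window* is a function $\kappa\in C_c^\infty(\mathbb R^n)$ with $|\sum_{\nu\in\mathbb Z^n}\kappa(\xi-\nu)|\ge1$ for all $\xi$. Fix a window. For $0<p,q\le\infty$, the Wiener amalgam quasi-norm is defined by
$$
\Box_\nu f=\kappa(D-\nu)f,\qquad S_qf(x)=\|\Box_\nu f(x)\|_{\ell^q_\nu(\mathbb Z^n)},\qquad \|f\|_{W^{p,q}}=\|S_qf\|_{L^p}.
$$
Thus $\Box_\nu$ is convolution with $e^{i\nu\cdot y}\check\kappa(y)$.

Let $V\ge0$ be a bounded function on $\mathbb Z^n\times\mathbb Z^n$, and let $\widetilde V$ equal $V(\boldsymbol\nu)$ on $\boldsymbol\nu+Q\times Q$. The class $BS^{\widetilde V}_{0,0}$ consists of the smooth $\sigma$ such that $|\partial^\alpha_{x,\boldsymbol\xi}\sigma(x,\boldsymbol\xi)|\le C_\alpha\widetilde V(\boldsymbol\xi)$ for all $\alpha$.

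For nonnegative sequences $A,B$ on $\mathbb Z^n$, put
$$
V[A,B](\mu)=\sum_{\nu_1+\nu_2=\mu}V(\boldsymbol\nu)A(\nu_1)B(\nu_2).
$$
Let $\|V\|$ be the least constant in $\|V[A,B]\|_{\ell^q}\le \|V\|\,\|A\|_{\ell^{q_1}}\|B\|_{\ell^{q_2}}$. We write $V\in\mathcal B_{q_1,q_2,q}$ if it is finite.

**Theorem 1** (Kato–Miyachi–Tomita [1, Theorem 1.3]). *Let $p_1,p_2,p,q_1,q_2,q\in(0,\infty]$, and let $V\ge0$ be bounded and not identically zero. Then $T_\sigma:W^{p_1,q_1}\times W^{p_2,q_2}\to W^{p,q}$ is bounded for every $\sigma\in BS^{\widetilde V}_{0,0}$ if and only if*
$$
1/p\le 1/p_1+1/p_2\qquad\text{and}\qquad V\in\mathcal B_{q_1,q_2,q}.
$$

### 1.2. Earlier proofs

The case $q_1=q_2=q=2$ was treated in [2]. The simplest proof of the general case known to me is that of [1]. Its sufficiency part has seven stages.

1. Majorize $V$ by a moderate weight in the same class.
2. Localize the symbol and expand it in Fourier series, following Coifman and Meyer [6].
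3. Decompose each coefficient again in $x$, using a lemma of Päivärinta and Somersalo [7].
4. Regroup the terms according to their Fourier supports.
5. Remove the outer operator $\Box_\mu$ by Nikol'skij's inequality and Minkowski's integral inequality.
6. Apply the definition of $\|V\|$ and Hölder's inequality.
7. Quote the independence of $W^{p,q}$ of the window, and the embedding $W^{p_0,q}\subset W^{p,q}$ for $p_0\le p$.

Later work keeps this scheme. It is used for multilinear operators in [3]. Shida [5] replaces stage 3 by a dyadic decomposition, and retains Nikol'skij's inequality and the embedding. These two tools are also used in [4], where the symbols do not depend on $x$.

### 1.3. What is new

The proof below uses one Fourier series and stage 6. Stages 1, 3, 4, 5 and 7 disappear from the sufficiency argument, and no result about band-limited functions or amalgam spaces replaces them. The proof also gives the following pointwise strengthening of the norm inequality.

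**Theorem 2.** *There is a lattice $\Lambda=(2\pi/L)\mathbb Z^n$, depending only on $\kappa$, with the following property. Let $V\in\mathcal B_{q_1,q_2,q}$, let $0<r\le\min(1,q)$, and let $N>3n/r$ be an integer. Suppose that $\sigma\in C^N(\mathbb R^{3n})$ satisfies $|\partial^\alpha\sigma(x,\boldsymbol\xi)|\le\widetilde V(\boldsymbol\xi)$ for $|\alpha|\le N$. Let $f_1,f_2\in\mathcal S$ and $u=T_\sigma(f_1,f_2)$. Then for all $x\in\mathbb R^n$ and $z\in Q$,*
$$
S_qu(x+z)^r\le C\|V\|^r\sum_{\boldsymbol k\in\Lambda^2}\langle\boldsymbol k\rangle^{n-Nr}\Big(S_{q_1}f_1(x+k_1)\,S_{q_2}f_2(x+k_2)\Big)^r,\tag{1}
$$
*where $C$ depends only on $n,\kappa,r,N$.*

The main obstacle is that, for exponents below $1$, sums can be taken out of a quasi-norm but integrals cannot. In [1], the output is first written as a sum of products involving translates of $\Box_{\nu_j}f_j$. The integral operator $\Box_\mu$ then acts on these products, and stages 3–5 serve to remove it.

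Here we first fix the observation point $x$, and then sample $\Box_{\nu_j}f_j$ on $x+\Lambda$. The samples are constants for the integral defining $\Box_\mu$, so only sums reach the quasi-norms. Because the lattice moves with $x$, integration in $x$ returns exactly $\|f_j\|_{W^{p_j,q_j}}$. A fixed lattice would require a Plancherel–Pólya type inequality at this point.

The individual ingredients are classical. Formula (3) below is Shannon sampling, or a "painless" Gabor expansion [8], and is dual to the Coifman–Meyer expansion of the symbol. Reading matrix coefficients as a windowed Fourier transform of the symbol is standard in time-frequency analysis; see [9, 10], and [11] for Gabor expansions of bilinear operators. For necessity we use the test functions of [1], whose idea goes back to [12], but we do not need the closed graph theorem.

## 2. Sufficiency

We use the elementary inequality
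$$
\Big\|\sum_i h_i\Big\|^r\le\sum_i\|h_i\|^r .\tag{2}
$$
It holds in $\ell^q$ and $L^q$ for $0<r\le\min(1,q)$, and hence in $L^p(\ell^q)$ for $0<r\le\min(1,p,q)$.

### Proof of Theorem 2

**Step 1: sampling around $x$.** The function $P=\sum_\nu\kappa(\cdot-\nu)$ is smooth, $\mathbb Z^n$-periodic and nowhere zero. Choose $\psi\in C_c^\infty$ equal to $1/P$ on $\operatorname{supp}\kappa$, so that $\sum_\nu(\kappa\psi)(\cdot-\nu)=1$. Choose a positive integer $L$ such that $\kappa$ and $\psi$ are supported in $(-L/2,L/2)^n$, and put $\Lambda=(2\pi/L)\mathbb Z^n$.

Let $f\in\mathcal S$ and fix $x$. The smooth function
$$
\xi\mapsto(2\pi)^{-n}e^{ix\cdot\xi}\kappa(\xi-\nu)\widehat f(\xi)
$$
is supported in the interior of the cube $\nu+LQ$, and its integral against $e^{ik\cdot\xi}$ is $\Box_\nu f(x+k)$. On that cube it therefore equals its Fourier series $L^{-n}\sum_{k\in\Lambda}\Box_\nu f(x+k)e^{-ik\cdot\xi}$. Multiplying by $\psi(\xi-\nu)$ and summing over $\nu$ gives
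$$
(2\pi)^{-n}e^{ix\cdot\xi}\widehat f(\xi)=L^{-n}\sum_{\nu\in\mathbb Z^n}\sum_{k\in\Lambda}\Box_\nu f(x+k)\,e^{-ik\cdot\xi}\,\psi(\xi-\nu).\tag{3}
$$
Since $f\in\mathcal S$, the coefficients decrease rapidly in $(\nu,k)$. This justifies every termwise integration below.

**Step 2: one Fourier transform.** By definition,
$$
\Box_\mu u(x+z)=\int e^{i\mu\cdot(z-y)}\,\check\kappa(z-y)\,u(x+y)\,dy .
$$
Insert (3) for $f_1$ and $f_2$ in the integral defining $u(x+y)$, and substitute $\boldsymbol\xi=\boldsymbol\nu+\boldsymbol\eta$. This gives
$$
\Box_\mu u(x+z)=L^{-2n}\sum_{\boldsymbol\nu,\boldsymbol k}e^{i(\mu\cdot z-\boldsymbol k\cdot\boldsymbol\nu)}\,\widehat{\Phi_{\boldsymbol\nu}}(\mu-\nu_1-\nu_2,\boldsymbol k)\;\Box_{\nu_1}f_1(x+k_1)\,\Box_{\nu_2}f_2(x+k_2),\tag{4}
$$
where the Fourier transform is taken on $\mathbb R^{3n}$ and
$$
\begin{aligned}
\Phi_{\boldsymbol\nu}(y,\boldsymbol\eta)&=\sigma(x+y,\boldsymbol\nu+\boldsymbol\eta)\,G_z(y,\boldsymbol\eta),\\
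G_z(y,\boldsymbol\eta)&=e^{iy\cdot(\eta_1+\eta_2)}\,\check\kappa(z-y)\,\psi(\eta_1)\psi(\eta_2).
\end{aligned}
$$
The functions $G_z$, $z\in Q$, form a bounded subset of $\mathcal S(\mathbb R^{3n})$. On their supports,
$$
\widetilde V(\boldsymbol\nu+\boldsymbol\eta)\le V^\sharp(\boldsymbol\nu):=\sum_{\boldsymbol d\in\mathbb Z^{2n},\ |\boldsymbol d|_\infty\le L}V(\boldsymbol\nu+\boldsymbol d).
$$
By Leibniz's rule, $\|\partial^\alpha\Phi_{\boldsymbol\nu}\|_{L^1}\lesssim V^\sharp(\boldsymbol\nu)$ for $|\alpha|\le N$. Hence, uniformly in $x$ and $z\in Q$,
$$
|\widehat{\Phi_{\boldsymbol\nu}}(m,\boldsymbol k)|\lesssim \langle(m,\boldsymbol k)\rangle^{-N}\,V^\sharp(\boldsymbol\nu).\tag{5}
$$

**Step 3: summation.** Put $A_{k}(\nu)=|\Box_\nu f_1(x+k)|$ and $B_{k}(\nu)=|\Box_\nu f_2(x+k)|$. With $m=\mu-\nu_1-\nu_2$, formulas (4) and (5) give
$$
|\Box_\mu u(x+z)|\lesssim\sum_{m\in\mathbb Z^n}\sum_{\boldsymbol k\in\Lambda^2}\langle(m,\boldsymbol k)\rangle^{-N}\,V^\sharp[A_{k_1},B_{k_2}](\mu-m).
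$$
Translating $V$ does not change $\|V\|$, as one sees by translating $A$, $B$ and $\mu$. Since $V^\sharp$ is a finite sum of translates of $V$, (2) gives $\|V^\sharp\|\lesssim\|V\|$. Now take the $\ell^q_\mu$ quasi-norm and use (2) again:
$$
S_qu(x+z)^r\lesssim\|V\|^r\sum_{m,\boldsymbol k}\langle(m,\boldsymbol k)\rangle^{-Nr}\Big(S_{q_1}f_1(x+k_1)\,S_{q_2}f_2(x+k_2)\Big)^r.
$$
Summing over $m$ gives (1). ∎

### Proof of the "if" part of Theorem 1

Let $1/p_0=1/p_1+1/p_2$, so that $p_0\le p$. Take $r=\min(1,q,p_0)$ and an integer $N>3n/r$. After dividing $\sigma$ by a constant, Theorem 2 applies.

Let $H(x)$ be the right side of (1). Then $S_qu(x)^r\le H(x-z)$ for every $z\in Q$, and averaging over $z$ gives $(S_qu)^r\le\mathbf 1_Q*H$. Since $1\le p_0/r\le p/r$, Young's inequality yields
$$
\|u\|_{W^{p,q}}^r\le\|\mathbf 1_Q*H\|_{L^{p/r}}\le\|H\|_{L^{p_0/r}}.
$$
By the triangle inequality in $L^{p_0/r}$ and Hölder's inequality,
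$$
\|H\|_{L^{p_0/r}}\le C\|V\|^r\,\|f_1\|_{W^{p_1,q_1}}^r\|f_2\|_{W^{p_2,q_2}}^r\sum_{\boldsymbol k\in\Lambda^2}\langle\boldsymbol k\rangle^{n-Nr}.
$$
The series converges because $Nr-n>2n$. ∎

## 3. Necessity

**Change of window.** We use the standard fact that all windows give equivalent quasi-norms on $\mathcal S$. It follows at once from (3). Given another window $\kappa'$, multiply (3) by $\kappa'(\xi-\mu)$ and integrate in $\xi$:
$$
|\kappa'(D-\mu)f(x)|\le\sum_{m\in\mathbb Z^n,\ k\in\Lambda}c_{m,k}\,|\Box_{\mu-m}f(x+k)|,\qquad c_{m,k}=L^{-n}\big|\big(\kappa'(\cdot-m)\psi\big)^{\wedge}(k)\big|.
$$
The $c_{m,k}$ vanish for all but finitely many $m$ and decrease rapidly in $k$. So (2) in $L^p(\ell^q)$ bounds the $\kappa'$-quasi-norm by the $\kappa$-quasi-norm. The converse follows by symmetry.

**The test.** All inputs and outputs below are Schwartz functions. We may therefore assume that $\kappa\ge0$, that $\kappa=1$ on $Q$, and that $\operatorname{supp}\kappa\subset(-\frac34,\frac34)^n$.

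For finitely supported $A\ge0$, let $t_A(x)=\sum_\nu A(\nu)e^{i\nu\cdot x}$. If $h\in\mathcal S$ and $\operatorname{supp}\widehat h\subset[-\frac14,\frac14]^n$, then $\Box_\nu(ht_A)(x)=A(\nu)e^{i\nu\cdot x}h(x)$. Hence, for all exponents,
$$
\|ht_A\|_{W^{p,q}}=\|h\|_{L^p}\|A\|_{\ell^q}.\tag{6}
$$

Consider the single symbol
$$
\sigma(\boldsymbol\xi)=\sum_{\boldsymbol\nu}V(\boldsymbol\nu)\,\kappa\big(2(\xi_1-\nu_1)\big)\,\kappa\big(2(\xi_2-\nu_2)\big).
$$
Its $\boldsymbol\nu$-th term is supported in the interior of $\boldsymbol\nu+Q\times Q$. Thus $\sigma\in BS^{\widetilde V}_{0,0}$, and $\sigma=V(\boldsymbol\nu)$ on $\boldsymbol\nu+[-\frac18,\frac18]^{2n}$.

Fix a nonzero $g\in\mathcal S$ with $\operatorname{supp}\widehat g\subset[-\frac18,\frac18]^n$, and put $g_\lambda=g(\cdot/\lambda)$ for $\lambda\ge1$. For finitely supported $A,B\ge0$,
$$
T_\sigma(g_\lambda t_A,\,g_\lambda t_B)=g_\lambda^2\;t_{V[A,B]}.
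$$
If $T_\sigma$ is bounded, then (6) gives, with $C$ independent of $A$, $B$ and $\lambda$,
$$
\lambda^{n/p}\,\|V[A,B]\|_{\ell^q}\le C\lambda^{n/p_1+n/p_2}\,\|A\|_{\ell^{q_1}}\|B\|_{\ell^{q_2}}.
$$
Taking $\lambda=1$ and using monotone convergence, we get $V\in\mathcal B_{q_1,q_2,q}$. Since $V\not\equiv0$, we can choose $A,B$ with $V[A,B]\ne0$. Letting $\lambda\to\infty$ then gives $1/p\le1/p_1+1/p_2$. This completes the proof of Theorem 1. ∎

## 4. The Lebesgue space corollary

This section is not needed for Theorem 1. In [1], the following consequence is deduced from embeddings quoted from the literature (see [13, 14]). We prove those embeddings here, so that the corollary also rests only on textbook results.

For $\phi\in C_c^\infty$ supported in $Q$ with $\int\phi=1$, put $f^+=\sup_{0<t<1}|t^{-n}\phi(\cdot/t)*f|$. The local Hardy quasi-norm is $\|f\|_{h^p}=\|f^+\|_{L^p}$. Any other Schwartz function $\phi$ with nonzero integral gives an equivalent quasi-norm [15]. The $bmo$ norm is the supremum of the mean oscillations of $f$ over cubes of volume at most $1$, plus the supremum of the means of $|f|$ over cubes of volume at least $1$. A prime denotes the conjugate exponent.

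**Corollary 3** ([1, Theorem 1.4]). *Let $p_1,p_2\in[1,\infty]$ and $p\in(0,\infty]$ satisfy $1/p\le1/p_1+1/p_2$. Put $q_j=\min(2,p_j)'$ and $q=\max(2,p)'$. If $V\in\mathcal B_{q_1,q_2,q}$ and $\sigma\in BS^{\widetilde V}_{0,0}$, then $T_\sigma:L^{p_1}\times L^{p_2}\to h^p$ is bounded. If $p_j=\infty$, then $L^{p_j}$ may be replaced by $bmo$.*

*Proof.* All derivatives of $\sigma$ are bounded, so differentiation under the integral and integration by parts show that $T_\sigma(f_1,f_2)\in\mathcal S$. By Theorem 1, it suffices to prove the following two estimates for $f\in\mathcal S$.

*(a) If $1\le p\le\infty$ and $s=\min(2,p)$, then $\|f\|_{W^{p,s'}}\lesssim\|f\|_{L^p}$. Also $\|f\|_{W^{\infty,2}}\lesssim\|f\|_{bmo}$.*

Split the integral $\Box_\nu f(x)=\int e^{i\nu\cdot y}\check\kappa(y)f(x-y)\,dy$ over the cubes $R_j=2\pi(j+Q)$, $j\in\mathbb Z^n$. The Hausdorff–Young inequality for Fourier series on each cube gives
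$$
S_{s'}f(x)\lesssim\sum_j\langle j\rangle^{-n-1}\|f\|_{L^s(x-R_j)}.
$$
Since $s\le p$, Hölder's inequality and Fubini's theorem bound the $L^p_x$ norm of $\|f\|_{L^s(x-R_j)}$ by $C\|f\|_{L^p}$. The John–Nirenberg inequality gives $\|f\|_{L^2(x-R_j)}\lesssim\|f\|_{bmo}$. This proves (a).

*(b) If $0<p\le\infty$ and $s=\max(2,p)$, then $\|f\|_{h^p}\lesssim\|f\|_{W^{p,s'}}$.*

Multiply (3) by $e^{iy\cdot\xi}$ and integrate in $\xi$:
$$
f(x+y)=(2\pi/L)^n\sum_{k\in\Lambda}\check\psi(y-k)\sum_\nu\Box_\nu f(x+k)\,e^{i\nu\cdot(y-k)}.
$$
Fix $M>n/\min(1,p)$. Apply in turn Hölder's inequality, the Hardy–Littlewood maximal theorem in $L^s$, and the Hausdorff–Young inequality for the inner series above. We obtain
$$
\|f^+\|_{L^p(x+Q)}\le\|f^+\|_{L^s(x+Q)}\lesssim\|f\|_{L^s(x+2\pi Q)}\lesssim\sum_{k\in\Lambda}\langle k\rangle^{-M}S_{s'}f(x+k).
$$
Taking $L^p_x$ quasi-norms and using (2) proves (b). ∎
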